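\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=3.1cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Zh}{\mathcal Z_h}
\newcommand{\Mn}{\mathcal M_n}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\cl}{cl}
\renewcommand{\Im}{\operatorname{Im}}

\title[Chord parallelograms and regular closedness]
{Chord parallelograms and a short proof\\of regular closedness for\\polynomial root closures}
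\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Zh$ be the closure of the set of complex roots of nonzero integer
polynomials of height at most $h$. Espigul\'e proved by the method of traps
that $\Zh$ is regular closed off the real axis, and Kewarth reached the
corresponding conclusion inside the unit disc by showing that non-real roots
are interior points. We give a short proof for all $h\ge1$, which also covers
the connectedness locus of $h+1$ equally spaced collinear similarities. It
rests on one planar fact: the parallelogram spanned by two chords of a compact
path-connected set is covered by four translates of the difference set. For a
thickened attractor, the four translations can be absorbed into the first two
digits. The outcome is an explicit inequality that describes a neighborhood in
$\Zh$ of every non-real root in the open unit disc.
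\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $h\ge1$ be an integer. We call a polynomial \emph{admissible} if it is
nonzero and its coefficients are integers of absolute value at most $h$. The
root closure at height $h$ is
\[
        \Zh:=\cl\{z\in\C:P(z)=0\text{ for some admissible }P\},
\]
with closures and interiors taken in $\C$. This paper gives a new proof of the
following theorem of Espigul\'e \cite[Theorem~1.1]{Esp}.

\begin{theorem}[Regular closedness of the root closure]\label{thm:roots}
For all $h\ge1$,
\[
        \Zh\setminus\R=\cl(\interior\Zh)\setminus\R .
\]
In other words, $\Zh\setminus\R$ is a regular closed subset of $\C\setminus\R$.
\end{theorem}

The problem goes back to the case $h=1$, which is governed by the connectedness
locus of Barnsley and Harrington for pairs of similarities \cite{BH}. Bandt
conjectured that the interior of that locus is dense off the real axis
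\cite{Bandt}. Solomyak and Xu confirmed this in a region around the imaginary
axis \cite{SX}, and Calegari, Koch and Walker introduced traps to settle the
whole conjecture \cite{CKW}.

For general $h$ the relevant family has $n:=h+1$ collinear digits. Write $\D$
for the open unit disc and $\D^*:=\D\setminus\{0\}$. For $\lambda\in\D^*$, the
maps $z\mapsto a+\lambda z$ with $a\in A:=\{0,1,\ldots,h\}$ have the attractor
\[
        K_\lambda:=\Bigl\{\sum_{k\ge0}a_k\lambda^k:a_k\in A\Bigr\},
\]
and the connectedness locus, in the parameter $c=1/\lambda$, is
\[
        \Mn:=\{c\in\C:|c|>1\text{ and }K_{1/c}\text{ is connected}\}.
\]
Density of the interior in $\Mn\setminus\R$ was obtained inside a lens and for
$n\ge21$ by Espigul\'e, Juher and Salda\~na \cite{EJS}, and for $n=20$ by
Espigul\'e and Juher \cite{EJ}. The statement for all $n$ is
\cite[Theorem~1.2]{Esp}, and our argument proves it as well.

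\begin{theorem}[Regular closedness of the connectedness locus]\label{thm:locus}
For all $n\ge2$, the set $\Mn\setminus\R$ is the non-real part of the closure
of $\interior\Mn$ in $\{c\in\C:|c|>1\}$.
\end{theorem}

We know of two earlier proofs valid for every $n$. The one in \cite{Esp}
follows \cite{CKW}. It classifies the attractors with convex filled hull,
builds a stably linked translate of a nonconvex hull inside a Jordan-disc
neighborhood, and realizes that translation by perturbing the parameter.
Kewarth \cite[Theorem~1.1]{Kew} proves more: the non-real roots in $\D$ of
admissible polynomials with constant term $1$ are themselves interior
parameters. He studies line sections of Hausdorff limits to show that
$K_\lambda-K_\lambda$ contains a disc about $0$, locally uniformly in the
connected parameter $\lambda$, near a non-real parameter whose attractor has
empty interior. He then excludes nearby disconnected parameters with Rouch\'e's
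theorem and a simple-zero estimate from Jensen's formula, and treats the circle
$|\lambda|=n^{-1/2}$ by an area argument. Both proofs rely on a separate result
for the annulus $n^{-1/2}<|\lambda|<1$.

The proof below uses none of these steps. It works at one parameter at a time,
connected or not, and gives an explicit form of Kewarth's theorem. Define a
positive continuous function on $\D\setminus\R$ by
\begin{equation}\label{eq:rho}
        \rho(\lambda):=\frac{|\Im\lambda|}{2h}\,|\lambda|^{\pi/|\Im\lambda|}.
\end{equation}

\begin{theorem}[Interior criterion]\label{thm:criterion}
Let $P$ be admissible with $P(0)\ne0$. Then $\Zh$ contains the open set
\[
        \bigl\{\lambda\in\D\setminus\R:
        |P(\lambda)|<\rho(\lambda)\,|\lambda|^{1+\deg P}\bigr\}.
\]
In particular, every non-real root of $P$ in $\D$ is an interior point of $\Zh$.
\end{theorem}

Two ideas are borrowed. Looking for a neighborhood of $0$ in the difference set
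is the approach of Solomyak and Xu \cite{SX}, continued in \cite{EJS,EJ,Kew}.
Thickening the attractor by the gap $\delta$ between neighboring pieces, and
then proving $\delta\le|\lambda|\delta$, comes from
\cite[Lemma~5.2.2 and Proposition~7.1.6]{CKW}. The new step is
Proposition~\ref{prop:disc}, which locates an explicit parallelogram in the
thickened difference set.

Section~\ref{sec:chords} proves the planar lemma and the basic facts about
thickened pieces. Section~\ref{sec:disc} finds the parallelogram and rotates it
to cover a disc. Section~\ref{sec:proofs} deduces the three theorems, and
Section~\ref{sec:bounds} records two quantitative by-products. The only results
quoted in the proofs are Hurwitz's theorem on zeros of locally uniform limits
and the Poincar\'e--Miranda theorem for a square.

\section{Chords and thickened pieces}\label{sec:chords}

\subsection{The parallelogram spanned by two chords}

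Sums of sets are Minkowski sums, and $[0,p]$ is the segment from $0$ to $p$. A
\emph{chord} of $L\subset\C$ is an element of $L-L$. Thus $p$ is a chord
exactly when $L$ meets $L+p$.

The Poincar\'e--Miranda theorem \cite{Kulpa} states that continuous functions
$f,g:[0,1]^2\to\R$ have a common zero if
\[
        f(0,t)\le0\le f(1,t)
        \quad\text{and}\quad
        g(s,0)\le0\le g(s,1)
        \qquad\text{for all }s,t\in[0,1].
\]

\begin{lemma}[Chord parallelogram]\label{lem:parallelogram}
Let $L\subset\C$ be compact and path connected, and let $p\ne0$ and $q$ be
chords of $L$. Assume that $q=0$ or that $p,q$ are linearly independent over
$\R$. Then
\[
        [0,p]+[0,q]\subset(L-L)+\{0,\,p,\,q,\,p+q\}.
\]
\end{lemma}

\begin{proof}
Take real-linear coordinates $(x,y)$ in which $p=(1,0)$ and $q=(0,b)$ with
$b\in\{0,1\}$. Let $[x_-,x_+]$ and $[y_-,y_+]$ be the ranges of $x$ and $y$ on
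$L$. Because $p$ and $q$ are chords of $L$, and hence of $-L$, the sets
\[
        H:=L+\{0,p\},\qquad V:=-L+\{0,q\}
\]
are path connected. Choose a path $\gamma:[0,1]\to H$ from a point with $x=x_-$
to a point with $x=x_++1$, and a path $\sigma:[0,1]\to V$ from a point with
$y=-y_+$ to a point with $y=b-y_-$. We have $-x_+\le x\le-x_-$ on $V$ and
$y_-\le y\le y_+$ on $H$. Hence $F(s,t):=\gamma(s)+\sigma(t)$ satisfies
\[
        x(F(0,t))\le0,\qquad x(F(1,t))\ge1,\qquad
        y(F(s,0))\le0,\qquad y(F(s,1))\ge b.
\]
For $w\in[0,1]\times[0,b]$, the Poincar\'e--Miranda theorem applied to the two
coordinates of $F-w$ shows that $F$ takes the value $w$. So
$w\in H+V=(L-L)+\{0,p,q,p+q\}$.
\end{proof}

The case $q=0$ is the additivity statement in Hopf's chord theorem \cite{Hopf},
and the proof above is a two-direction version of the crossing argument given
for it in \cite[Lemma~2.3]{Esp}. Related results on the interior of a sum of
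continua appear in \cite{BJJ} and in Kleptsyn's theorem
\cite[Theorem~3.8]{HS}.

\subsection{Thickened pieces and the gap}

Fix $\lambda\in\D^*$ and put $K:=K_\lambda$ and $J:=A-A=\{-h,\ldots,h\}$. The
difference set
\[
        D:=K-K=\Bigl\{\sum_{k\ge0}d_k\lambda^k:d_k\in J\Bigr\}
\]
is compact and symmetric about $0$, and we have $K=A+\lambda K$ and
$D=J+\lambda D$. The \emph{gap} between the pieces $\lambda K$ and
$1+\lambda K$ is
\[
        \delta=\delta(\lambda):=\dist(1,\lambda D).
\]
Given $\varepsilon>0$ with $\varepsilon\ge\delta$, define for $k\ge0$
\[
        L_k:=\lambda^kK+\tfrac{\varepsilon}{2}\,\overline{\D},
        \qquad
        E_k:=L_k-L_k=\lambda^kD+\varepsilon\,\overline{\D}.
\]
The thickness is the same at every level. Directly from the definitions,
\begin{equation}\label{eq:E}
        1\in E_1,\qquad
        \pm\lambda E_k\subset E_{k+1},\qquad
        E_k=\lambda^kJ+E_{k+1}\supset E_{k+1}.
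\end{equation}
The first two relations give $\pm\lambda^k\in E_{k+1}$ for all $k\ge0$.

The next lemma is a form of the short hop lemma \cite[Lemma~5.2.2]{CKW}; see
also \cite[Lemma~2.4]{Esp}.

\begin{lemma}[Connected thickenings]\label{lem:connected}
Every $L_k$ is path connected.
\end{lemma}

\begin{proof}
For large $k$, the set $L_k$ is a union of discs that all contain $0$. We
continue by downward induction. The set $L_k$ is the union of the translates
$a\lambda^k+L_{k+1}$ with $a=0,\ldots,h$. Consecutive translates meet, since
$\lambda^k\in E_{k+1}$ is a chord of $L_{k+1}$. So $L_k$ is path connected if
$L_{k+1}$ is.
\end{proof}

The following strengthens the fact that neighboring pieces meet as soon as any
two pieces do. It is proved in the same way as the last part of
\cite[Proposition~2.5]{Esp}.

\begin{lemma}[Closing the gap]\label{lem:gap}
If $\dist(a,\lambda D)\le|\lambda|\delta$ for some nonzero integer $a$, then
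$\delta=0$.
\end{lemma}

\begin{proof}
Suppose that $\delta>0$ and take $\varepsilon=\delta$. The compact
path-connected set $\lambda L_0$ has chord set
$\lambda E_0=\lambda D+|\lambda|\delta\,\overline{\D}$, which is symmetric and
contains $a$. Let $p$ be the least positive integer in $\lambda E_0$.
Lemma~\ref{lem:parallelogram} with $q=0$ gives
$1\in[0,p]\subset\lambda E_0+\{0,p\}$, so $1$ or $p-1$ lies in $\lambda E_0$.
By minimality, $p=1$. Thus $\delta=\dist(1,\lambda D)\le|\lambda|\delta$, which
is impossible.
\end{proof}

\section{A disc in the thickened difference set}\label{sec:disc}

\begin{proposition}[Explicit disc]\label{prop:disc}
If $\lambda\in\D\setminus\R$ and $|w|\le\rho(\lambda)$, then
$\dist(w,D)\le\delta(\lambda)$.
\end{proposition}

\begin{proof}
It is enough to show that $w\in E_0$ for every choice of $\varepsilon>\delta$.

We first find a triangle in $E_0$. Since $1\in E_1=\lambda J+E_2$, there are
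$\mu\in\{\lambda,-\lambda\}$ and $d\in\{0,\ldots,h\}$ with $1-d\mu\in E_2$.
Also $\mu\in E_2$. Hence
\[
        p:=\mu,\qquad q:=1-d\mu
\]
are chords of $L_2$, and they are linearly independent because $\mu\notin\R$.
As $d$ and $d-1$ belong to $J$, the four vertices
\[
        0,\qquad\mu,\qquad1-d\mu,\qquad1-(d-1)\mu
\]
of the parallelogram $[0,p]+[0,q]$ all lie in $J+\lambda J$.
Lemmas~\ref{lem:parallelogram} and~\ref{lem:connected} and \eqref{eq:E} now
give
\[
        [0,p]+[0,q]\subset E_2+J+\lambda J=E_0 .
\]
The parallelogram contains $0$, $\mu/h=p/h$ and $1/h=(dp+q)/h$. Therefore
\[
        T:=\conv\{0,\,1/h,\,\mu/h\}\subset E_0 .
\]

Next we rotate $T$ around its vertex $0$. Write $\mu=|\lambda|e^{i\theta}$ with
$0<|\theta|<\pi$, and put $\eta:=|\Im\lambda|\le|\theta|$. The line through
$1/h$ and $\mu/h$ is at distance $\eta/(h|1-\mu|)>\eta/(2h)$ from $0$, so $T$
contains the sector
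\[
        S:=\{re^{it\theta}:0\le r\le\eta/(2h),\ 0\le t\le1\}.
\]
Write $w=\pm|w|e^{it\theta}$ with $0\le t\le\pi/|\theta|$, and let
$k:=\lfloor t\rfloor\le\pi/\eta$. By \eqref{eq:rho} we have
$|w|\,|\lambda|^{-k}\le\eta/(2h)$, so $w\in\pm\mu^kS\subset\pm\mu^kE_0$.
By \eqref{eq:E}, the last set is contained in $E_0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We begin with two standard observations.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item Reversing the coefficients of an admissible polynomial gives an
admissible polynomial and inverts its nonzero roots. Hence
$\Zh\setminus\{0\}$ is invariant under $z\mapsto1/z$.
\item If $\lambda\in\D^*$ and $\delta(\lambda)=0$, then $\lambda\in\Zh$.
Indeed, $1\in\lambda D$ says that $\lambda$ is a zero of a series
$1-\sum_{k\ge0}d_kz^{k+1}$ with $d_k\in J$. The series is not identically zero,
and its partial sums are admissible and converge locally uniformly in $\D$. By
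Hurwitz's theorem, $\lambda$ is a limit of their roots.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The set in the statement is open because $\rho$ is continuous, and it contains
the non-real roots of $P$ in $\D$ because $\rho>0$. Let $\lambda$ be one of its
points, and write $P(z)=\sum_{j<m}a_jz^j$ with $m:=1+\deg P$.
Proposition~\ref{prop:disc}, applied to $w=P(\lambda)/\lambda^m$, gives
$x\in D$ with
\[
        |P(\lambda)-\lambda^mx|\le|\lambda|^m\delta\le|\lambda|\delta .
\]
Appending the digits of $x$ to $-a_1,\ldots,-a_{m-1}$ shows that
$P(\lambda)-\lambda^mx=a_0-\lambda x'$ for some $x'\in D$. Hence
$\dist(a_0,\lambda D)\le|\lambda|\delta$, where $a_0$ is a nonzero integer.
Lemma~\ref{lem:gap} gives $\delta=0$, and $\lambda\in\Zh$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Let $R$ be the set of non-real roots of admissible polynomials that lie off the
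unit circle. Dividing a polynomial by a power of $z$ makes its constant term
nonzero, so Theorem~\ref{thm:criterion} and (a) give $R\subset\interior\Zh$.

Let $z_0\in\Zh\setminus\R$. If $|z_0|\ne1$, then roots close enough to $z_0$
belong to $R$, so $z_0\in\cl R$. If $|z_0|=1$, then $z_0$ is a limit, as
$m\to\infty$, of $m$-th roots of $(\sqrt5-1)/2$. These lie in $\D$ and are
roots of the admissible polynomials $z^{2m}+z^m-1$, so again $z_0\in\cl R$.
Thus $\Zh\setminus\R\subset\cl(\interior\Zh)$. Conversely,
$\cl(\interior\Zh)\subset\Zh$ since $\Zh$ is closed. The second formulation is
equivalent to the first because $\C\setminus\R$ is open.
\end{proof}

To pass to $\Mn$ we need the known dictionary between roots and connected
attractors, due to Bousch \cite{Bousch} and to Espigul\'e and Juher
\cite[Proposition~1.1]{EJ}; see \cite[Propositions~2.5 and~5.2]{Esp}. It
follows quickly from Section~\ref{sec:chords}.

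\begin{proposition}[Roots and connected attractors]\label{prop:dictionary}
For $\lambda\in\D^*$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $\delta(\lambda)=0$;
\item $K_\lambda$ is connected;
\item $\lambda\in\Zh$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\delta=0$, then Lemma~\ref{lem:connected} applies for every
$\varepsilon>0$. So $K$ is the decreasing intersection of the compact connected
sets $K+\frac\varepsilon2\overline{\D}$, and is connected. If $K$ is connected,
then two of its compact pieces $a+\lambda K$, $a\in A$, must meet. Then
$\lambda D$ contains a nonzero integer, and $\delta=0$ by Lemma~\ref{lem:gap}.

Observation (b) shows that (i) implies (iii). If $\lambda\in\D^*$ is a root of
an admissible $P$, we may assume that $P(0)\ne0$. Then $P(0)\in\lambda D$, and
$\delta(\lambda)=0$ by Lemma~\ref{lem:gap}. The function $\delta$ is continuous
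on $\D^*$, being the infimum of the locally equicontinuous family
$|1-\sum_{k\ge0}d_k\lambda^{k+1}|$, $d_k\in J$. Hence it vanishes on all of
$\Zh\cap\D^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:locus}]
Let $h=n-1$ and $X:=\{c\in\C:|c|>1\}$. Proposition~\ref{prop:dictionary} and
(a) give $\Mn=\Zh\cap X$. Since $X$ is open, the closure of $\interior\Mn$ in
$X$ is $\cl(\interior\Zh)\cap X$. The claim is therefore
Theorem~\ref{thm:roots} intersected with $X$.
\end{proof}

\section{Explicit bounds at non-real parameters}\label{sec:bounds}

Kewarth's disc in the difference set and his separation estimate at boundary
parameters \cite[Sections~3 and~4]{Kew} are obtained by compactness, with
unspecified constants. The argument above gives both with the constant
\eqref{eq:rho}, and with no hypothesis on the interior of the attractor.

\begin{corollary}[Overlap and separation]\label{cor:bounds}
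Let $\lambda\in\D\setminus\R$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If $K_\lambda$ is connected, then it meets $K_\lambda+w$ whenever
$|w|\le\rho(\lambda)$.
\item If $\lambda\notin\interior\Zh$, then
$|P(\lambda)|\ge\rho(\lambda)|\lambda|^{1+\deg P}$ for every admissible $P$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) we have $\delta=0$ by Proposition~\ref{prop:dictionary}, so
Proposition~\ref{prop:disc} places $w$ in the closed set $D$. For (ii), write
$P=z^kQ$ with $Q(0)\ne0$. Theorem~\ref{thm:criterion} gives the inequality for
$Q$, and we multiply it by $|\lambda|^k$.
\end{proof}

\begin{remark}[The real axis]
The hypothesis $\lambda\notin\R$ enters only through
Proposition~\ref{prop:disc}, where it makes the two chords independent and the
triangle nondegenerate. It cannot be dropped from Theorem~\ref{thm:roots}: for
$h\ge2$ there are real intervals in $\Zh$ that miss $\cl(\interior\Zh)$
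\cite[Proposition~6.1(iii)]{Esp}.
\end{remark}

\end{document}
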